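\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Trd}{\operatorname{Trd}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Char}{\operatorname{char}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\PS}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}

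\title{Isotropy of involutions over constant field extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Unitary Isotropy Theorem of Karpenko and Zhykhovich says that, in
characteristic $\ne2$, a unitary involution isotropic over all splitting
fields is isotropic over an odd degree extension of the base field $F$.
We remove the assumption on the characteristic. We also show that, whenever
$F$ is regular of transcendence degree $1$ over a subfield $k$, the odd
degree extension can be chosen to come from $k$. This fails in transcendence
degree $2$. The same theorem holds for orthogonal and symplectic involutions
in characteristic $\ne2$. In particular, over the function field of a curve
over a $2$-special field no extension is needed, whatever the index of the
algebra.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

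Let $A$ be a central simple algebra over a field $K$, let $\tau$ be an
involution on $A$, and let $F\subset K$ be the fixed field of $\tau$.
Throughout the paper we assume that
\[
\text{\em $\tau$ is unitary or $\Char F\ne2$.}
\]
Our reference for involutions is \cite{KMRT}. Recall that $\tau$ is
{\em isotropic} if $\tau(I)I=0$ for some right ideal $I\ne0$.
By a {\em splitting field} we mean an extension $F'/F$ such that
$K\otimes_FF'$ is a field and $A\otimes_FF'$ is split; for symplectic $\tau$
we only require the index to be at most $2$. An extension $F/k$ is
{\em regular} if $F\otimes_k\bar k$ is a field, where $\bar k$ is an
algebraic closure of $k$. Here is our main result.

\begin{thm}
\label{main}
Let $k\subset F$ be a subfield such that $F/k$ is regular of transcendence
degree at most $1$. The following conditions are equivalent:
\begin{enumerate}
\item $\tau$ is isotropic over every splitting field;
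\item $\tau$ is isotropic over some finite odd degree extension of $F$;
\item $\tau$ is isotropic over $F\otimes_kk'$ for some finite odd degree
extension $k'/k$.
\end{enumerate}
\end{thm}

One may always take $k=F$. For $\Char F\ne2$, the implication
(1)$\Rightarrow$(2) is the Isotropy Theorem. It is due to Karpenko and Tignol
\cite{Ka} for algebras of exponent $2$, and to Karpenko and Zhykhovich
\cite{KZ} for arbitrary unitary involutions. Theorem \ref{main} improves on
\cite{KZ} in two ways.

First, it covers unitary involutions in characteristic $2$. In that
characteristic, an isotropy theorem for quadratic pairs was proved in Medhi's
thesis (see the account in \cite{HL}), and symplectic involutions are treated
by Barry, De Clercq and Qu\'eguiner-Mathieu \cite{BDQ}. The unitary case is
mentioned in \cite{HL} as expected; we know of no earlier proof.

Second, condition (3) restricts the odd degree extension, about which the
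proofs in \cite{Ka,KZ} give no information. To our knowledge this is new for
every type of involution and in every characteristic. Note that any field of
characteristic $0$ which is not algebraic over $\mathbb Q$ has a subfield
$k\ne F$ as in the theorem. The bound on the transcendence degree is optimal,
see Example \ref{sharp}.

The extension cannot be omitted in general \cite{PSS}. The main question of
the subject is whether it can be omitted when $\ind A$ is a power of $2$; see
\cite{BQ} for a survey. Equivalently, one asks whether Springer's theorem on
odd degree extensions holds for such involutions. It holds for involutions of
the first kind in index $2$ \cite{PSS}, in some small degrees \cite{BQ}, and
for Galois extensions \cite{No26}. We do not settle this question for all
fields. Theorem \ref{main} settles it, in every degree and index, for the
following ones.

\begin{cor}
\label{exact}
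Let $F$ be the function field of a geometrically integral curve over a field
$k$ having no non-trivial extension of odd degree. If $\tau$ is anisotropic,
it stays anisotropic over every finite odd degree extension of $F$ and over
the generic splitting field.
\end{cor}

A field is {\em $2$-special} if all its finite extensions have $2$-power
degree. Every field has a {\em $2$-special closure}, that is, a $2$-special
algebraic extension whose finite subextensions have odd degree
\cite[\S101]{EKM}. Taking such closures for $k$, one sees that the fields of
Corollary \ref{exact} may carry division algebras of any $2$-power degree and
may have arbitrarily large cohomological dimension. They also have
non-solvable extensions of odd degree.

We now outline the proof, which uses neither motives nor Steenrod operations.
As in \cite{No18}, we regard the equation $h(x,x)=0$, for a hermitian form
$h$, as a system of quadratic equations. By an observation of
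Colliot-Th\'el\`ene and Levine \cite{CL}, such a system has a solution of odd
degree once its generic member is isotropic. In Section \ref{generic} we apply
this over $F$ and obtain (1)$\Rightarrow$(2).

For (2)$\Rightarrow$(3) we apply it again, now over $k$. As in the method of
Tsen and Lang, the unknowns are the coefficients of a polynomial vector $x$ of
large degree. The generic member of this system is a residue at infinity. In
Section \ref{lagr} we prove a symmetric form of Pad\'e approximation in a
division algebra, by a descent on the height in the spirit of Cassels
\cite{Ca}. It plays the role of Gaussian quadrature: it expresses the generic
member through torsion modules whose total dimension exceeds the number of
unknowns by a bounded amount only. In Section \ref{torsion} we show that,
under condition (2), a fixed proportion of each such module is totally
isotropic. A dimension count in Section \ref{final} concludes the proof.

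\section{Generic members of systems of quadratic forms}
\label{generic}

We use Springer's theorem in the following form: an anisotropic quadratic
form over any field stays anisotropic over every finite extension of odd
degree \cite[Corollary 18.5]{EKM}. The next lemma is a version of the main
result of \cite{CL}. We include a proof.

\begin{lemma}
\label{CL}
Let $q\colon M\to S$ be a quadratic map of finite-dimensional vector spaces
over a field $k$. Let $k_1$ be the function field of the dual space of $S$,
and let $\varphi\colon S\otimes k_1\to k_1$ be the generic linear form. If
the quadratic form $\varphi\circ q$ over $k_1$ is isotropic, then $q$ has a
non-trivial zero over a finite odd degree extension of $k$.
\end{lemma}

\begin{proof}
We may assume $S\ne0$. Let $P$ be the projective space of hyperplanes in $S$,
and $r=\dim P$. Since $k_1/k(P)$ is purely transcendental, the hypothesis
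gives a rational map $P\dashrightarrow\PS(M)$ taking the generic hyperplane
$H$ to a line whose image under $q$ lies in $H$. Let
$Z\subset P\times\PS(M)$ be the closure of its graph. This is an integral
projective variety, and $Z\to P$ is birational.

Let $\cH\subset S\otimes\cO_Z$ be the pull-back of the tautological bundle of
rank $r$ on $P$, and let $\cL$ be the pull-back of $\cO_{\PS(M)}(1)$. The map
$q$ is a section of $S\otimes\cL^{\otimes2}$. It lies in the subbundle
$\cH\otimes\cL^{\otimes2}$ at the generic point, hence everywhere. We have
\[
\deg c_r(\cH\otimes\cL^{\otimes2})\equiv\deg c_r(\cH)=(-1)^r\pmod2 .
\]
The top Chern class is represented by a $0$-cycle on the zero scheme of any
section \cite[\S14.1]{Fu}. So the zero scheme of $q$ has a closed point of odd
degree.
\end{proof}

A symplectic involution on a split algebra is hyperbolic, and we exclude this
trivial case. Then $A=\End_D(V)$, where $D$ is a central division $K$-algebra
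with an involution $a\mapsto a^*$ of the same type as $\tau$, and $\tau$ is
adjoint to a non-degenerate hermitian form $h$ on the right $D$-space $V$
\cite[\S\S2--4]{KMRT}. Over an extension $F'/F$ such that $K\otimes_FF'$ is a
field, $\tau$ is isotropic if and only if $h(x,x)=0$ for some non-zero
$x\in V\otimes_FF'$.

By our standing assumption, there is $\zeta\in K$ with $\zeta+\zeta^*=1$.
The map $\tr=\Tr_{K/F}\circ\Trd\colon D\to F$ satisfies
\begin{equation}
\label{trace}
\tr(ab)=\tr(ba),\qquad \tr(a^*)=\tr(a),\qquad
\tr(aD)\ne0\ \text{ for }a\ne0.
\end{equation}
It follows that
\begin{equation}
\label{symm}
\tr\big(\zeta a(b+b^*)\big)=\tr(ab)\quad\text{whenever }a^*=a.
\end{equation}

\begin{prop}
\label{12}
If $\tau$ is isotropic over every splitting field, then it is isotropic over
a finite odd degree extension of $F$.
\end{prop}

\begin{proof}
Let $S\subset D$ be the $F$-space of symmetric elements. By \eqref{trace} and
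\eqref{symm}, the pairing $\tr(\zeta ab)$ on $S$ is non-degenerate. Let $F_1$
be the function field of $S$ and $p\in S\otimes F_1$ the generic element. By
Lemma \ref{CL}, it suffices to find a non-zero $x\in V_{F_1}$ with
\begin{equation}
\label{goal}
\tr\big(\zeta\,h(x,x)\,p\big)=0.
\end{equation}

Put $n=\deg D$. The element $p$ is a root of its reduced characteristic
polynomial, of degree $n$. In the symplectic case we take instead the pfaffian
characteristic polynomial, of degree $n/2$ \cite[(2.9)]{KMRT}. In all cases
the polynomial has coefficients in $F_1$. It is separable, as one sees by
specializing $p$ to a suitable diagonal matrix over an algebraic closure of
$F$. Since $D_{F_1}$ is a division algebra, this polynomial is therefore the
minimal polynomial of $p$ over the center. Thus $E=F_1[p]$ is a separable
extension of $F_1$, and $K\otimes_FE$ is a subfield of $D_{F_1}$ of degree $n$
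(respectively $n/2$) over the center. Hence $E$ is a splitting field, and $h$
has a non-zero isotropic vector $y\in V_E$.

Let
\[
\varepsilon\in E\otimes_{F_1}E\subset D_{F_1}\otimes_{F_1}E=D_E
\]
be the separability idempotent. It is symmetric and satisfies
\[
(1\otimes\lambda)\varepsilon=(\lambda\otimes1)\varepsilon\quad(\lambda\in E),
\qquad(\mathrm{id}\otimes\Tr_{E/F_1})(\varepsilon)=1.
\]
As $D_E$ is simple, $ya\varepsilon\ne0$ for some $a\in D_E$. By the first
relation, $ya\varepsilon=(x\otimes1)\varepsilon$ with a non-zero
$x\in V_{F_1}$. This vector is isotropic, so
$\varepsilon(h(x,x)\otimes1)\varepsilon=0$. Since the idempotent $\varepsilon$
commutes with $p\otimes1$, we obtain
\[
\tr\big((\zeta\,h(x,x)\,p\otimes1)\,\varepsilon\big)=0\quad\text{in }E.
\]
Applying $\Tr_{E/F_1}$ and the second relation gives \eqref{goal}.
\end{proof}

\section{Lagrangians of small height}
\label{lagr}

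In this section $k$ is any field and $D$ is a division algebra of finite
dimension $\delta$ over $k(t)$, not necessarily central. It carries a
$k(t)$-linear involution $*$ and a $k(t)$-linear map $\tr\colon D\to k(t)$
satisfying \eqref{trace}.

Fix a $*$-stable $k[t]$-order $\Delta\subset D$, for instance the intersection
of any order with its image under $*$. Let $a_1,\dots,a_\delta$ be a
$k[t]$-basis of $\Delta$. Let $O_\infty\subset k(t)$ be the local ring at
infinity and $U=\bigoplus O_\infty a_i$. We write $\Delta^\vee$ and $U^\vee$
for the dual lattices with respect to the symmetric pairing $\tr(ab^*)$. Note
that $\Delta^\vee$ is a left $\Delta$-module. Choose an integer $c\geq0$ such
that
\[
a_iU+a_i^*U\subset t^cU\quad\text{for all }i.
\]
Then also $a_iU^\vee\subset t^cU^\vee$. We set
\[
C=(\delta^2+1)(3\delta^2+2)\,c.
\]

\begin{prop}
\label{pade}
For every symmetric $g\in D$ and every integer $d>C$, there is a symmetric
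$g'\in D$ such that the lattices
\[
I=\{b\in\Delta\mid bg'\in\Delta^\vee\},\qquad
J=\{b\in t^dU\mid b(g'-g)\in t^{-d}U^\vee\}
\]
satisfy
\[
\dim_k(\Delta/I)+\dim_k(t^dU/J)\leq\delta(d+C).
\]
\end{prop}

It is essential for the sequel that the coefficient of $d$ is exactly
$\delta$. To prove the proposition, we translate it into a statement on vector
bundles over $\PS^1_k$. Such a bundle is a direct sum of line bundles, whose
degrees we call its {\em slopes}. Twists are taken at infinity.

On the left $D$-space $W=D\oplus D$, consider the non-degenerate alternating
$k(t)$-bilinear form
\[
\omega\big((b,a),(b',a')\big)=\tr(ab'^*)-\tr(a'b^*).
\]
By a {\em Lagrangian} we mean a one-dimensional $D$-subspace of $W$ on which
$\omega$ vanishes. It equals its own orthogonal complement. The Lagrangians
are
\[
N_\infty=0\oplus D\quad\text{and}\quad
N_u=\{(b,bu)\mid b\in D\}\ \text{ with }u^*=u.
\]

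Let $\cE$ be the bundle with generic fiber $W$ given by the lattice
$\Delta\oplus\Delta^\vee$ over $k[t]$ and by the lattice
\[
\{(b,a)\mid b\in t^dU,\ a-bg\in t^{-d}U^\vee\}
\]
at infinity. The map $(b,a)\mapsto(b,a+bg)$ preserves $\omega$, so $\omega$ is
a perfect pairing $\cE\otimes\cE\to\cO$. Multiplication by $a_i$ maps $\cE$ to
$\cE(c)$.

For a Lagrangian $N$, let $\cN\subset\cE$ be the subbundle with generic fiber
$N$. The {\em height} of $N$ is the integer $e$ such that the smallest slope
of $\cN$ is $-e$.

\begin{lemma}
\label{descent}
If $N$ is a Lagrangian of height $e>C$, then there is a Lagrangian of smaller
height.
\end{lemma}

\begin{proof}
Let $\cO(m)$ be a summand of $\cN$. Multiplying it by the $a_i$, we get a map
$\cO(m-c)^\delta\to\cN$. It is generically bijective because $N$ is
one-dimensional over the division algebra $D$. Hence all slopes of $\cN$ are
at least $m-c$. So the slopes of $\cN$ lie in $[-e,-e+c]$. Since
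$\cE/\cN\simeq\cN^\vee$, the bundle
\[
\cH=\sHom(\cE/\cN,\cN)\simeq\cN\otimes\cN
\]
has rank $\delta^2$ and slopes in $[-2e,-2e+2c]$.

Let $\cA\subset\sHom(\cE,\cN)$ be the subbundle of the maps $\pi$ whose
restriction to $\cN$ is a scalar $f(\pi)\in\cO$. There is an exact sequence
\[
0\to\cH\to\cA\xrightarrow{\ f\ }\cO\to0,
\]
so that $\deg\cA\geq-2e\delta^2$.

Write $\pi^\dagger$ for the $\omega$-adjoint of $\pi$, viewed as an
endomorphism of $\cE$. It vanishes on $\cN$. Hence the self-adjoint map
$\pi+\pi^\dagger-f(\pi)$ vanishes on $\cN$, and therefore takes values in
$\cN$. The commutators $\pi a_i-a_i\pi$ also vanish on $\cN$, and they take
values in $\cN(c)$. We obtain a map of bundles
\[
\cA\to\cH\oplus\cH(c)^{\delta},\qquad
\pi\mapsto\big(\pi+\pi^\dagger-f(\pi),\ (\pi a_i-a_i\pi)_i\big).
\]
Let $\cK$ be its kernel and $\rho$ the rank of $\cK$. The projection of $W$
onto $N$ along any other Lagrangian lies in the generic fiber of $\cK$, so
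$1\leq\rho\leq\delta^2+1$. The image of the map has rank $\delta^2+1-\rho$ and
slopes at most $-2e+3c$. Consequently
\[
\deg\cK\geq-2e\delta^2+(\delta^2+1-\rho)(2e-3c)\geq-2e(\rho-1)-3c\delta^2 .
\]
Thus $\cK$ has a summand $\cO(-j)$ with
\[
j\leq2e-\frac{2e}{\delta^2+1}+3c\delta^2<2e-2c,
\]
where the last inequality follows from $e>C$.

This summand gives a non-zero global section $\pi$ of $\cK(j)$. All slopes of
$\cH(j)$ are negative, so $f=f(\pi)\ne0$. On the generic fiber, $\pi/f$ is a
$D$-linear projection onto $N$. Its kernel $N'$ is a Lagrangian, because for
$w,w'\in N'$ we have
\[
f\,\omega(w,w')=\omega(\pi w,w')+\omega(w,\pi w')=0.
\]
The map $f-\pi$ induces a generically bijective map
$(\cE/\cN)(-j)\to\cN'$. The slopes of the source are at least $e-c-j>-e$.
The same therefore holds for the slopes of $\cN'$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pade}]
By Lemma \ref{descent}, there is a Lagrangian $N$ of height at most $C$. The
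subbundle corresponding to $N_\infty$ is $\cO(-d)^\delta$, so $N_\infty$ has
height $d>C$. Hence $N=N_{g'}$ for a symmetric $g'$.

The lattices $\Delta$ and $t^dU$ define the bundle $\cO(d)^\delta$. The first
projection $W\to D$ identifies $\cN$ with its subsheaf given by $I$ and $J$.
The colength of this subsheaf is $\delta d-\deg\cN\leq\delta(d+C)$.
\end{proof}

\section{Quadratic forms on torsion modules}
\label{torsion}

We return to the hermitian form $h$ of Section \ref{generic}, and assume that
$F$ is a finite extension of $k(t)$. We compose $\tr\colon D\to F$ with a
non-zero $k(t)$-linear map $F\to k(t)$, and from now on write $\tr$ for the
composition. It still satisfies \eqref{trace} and \eqref{symm}, so the
notation of Section \ref{lagr} applies.

Identify $V$ with $D^v$ and write
\[
s(x,y)=\zeta\,h(x,y)=\sum_{i,j}x_i^*s_{ij}y_j .
\]
Multiplying $h$ by a non-zero element of $k[t]$, we may assume that all
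$s_{ij}$ lie in $\Delta$.

Let $\Omega/k$ be a field extension and $T$ a left
$\Delta\otimes_k\Omega$-module. We call a symmetric $\Omega$-bilinear form
$B\colon T\times T\to\Omega$, possibly degenerate, {\em balanced} if
$B(aw,w')=B(w,a^*w')$ for all $a\in\Delta$. Such a form defines a quadratic
form on $T^v$:
\[
Q_T(w_1,\dots,w_v)=\sum_{i,j}B(w_i,s_{ij}w_j).
\]

\begin{prop}
\label{proportion}
Assume that $h$ is isotropic over a finite odd degree extension $L/F$. Then
there is a constant $C'\geq0$ with the following property. Let
$\Omega\supset k$ be any $2$-special field, and let $T$ be a cyclic
$\Delta\otimes_k\Omega$-module of finite dimension $\ell$ with a balanced form
$B$. Then $Q_T$ vanishes on a subspace of dimension at least
$\ell/(2\delta)-C'$.
\end{prop}

\begin{proof}
Let $x=(x_1,\dots,x_v)\in D_L^v$ be a non-zero isotropic vector. The algebra
$D_L$ is simple, so the $x_i$ generate it as a two-sided ideal. We can choose
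a non-zero $f\in k[t]$ such that, with $R=(\Delta\cap F)[1/f]$, the following
hold:
\begin{itemize}
\item some $F$-basis of $L$ spans an $R$-subalgebra $R'\subset L$;
\item the $x_i$ lie in the subring $\Delta'=\Delta[1/f]\otimes_RR'$ of $D_L$
and generate it as a two-sided ideal.
\end{itemize}
We show that $C'=\deg f$ has the required property. All dimensions below are
over $\Omega$.

First let $\Sigma$ be a finite-dimensional {\em simple}
$\Delta\otimes_k\Omega$-module with a balanced form $B$, and assume that $f$
is invertible on $\Sigma$. The image of $R\otimes_k\Omega$ in the endomorphism
division ring of $\Sigma$ is a finite field extension $\Omega'$ of $\Omega$.
It consists of self-adjoint operators. The $\Omega'$-algebra
$R'\otimes_R\Omega'$ has odd rank, hence a residue field of odd degree. As
$\Omega$ is $2$-special, this residue field is $\Omega'$ itself.

We get an $R$-algebra homomorphism $R'\to\Omega'$, which makes $\Sigma$ a
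$\Delta'$-module. The form $B$ is balanced for $\Delta'$ too. The
$\Omega'$-linear map
\[
\Sigma\to\Sigma^v,\qquad w\mapsto(x_1w,\dots,x_vw)
\]
is non-zero, since the $x_i$ generate $\Delta'$ as an ideal. On its image,
$Q_\Sigma$ takes the values $B(w,s(x,x)w)=0$. The module $\Sigma$ is cyclic,
so it is generated by $\delta$ elements over $\Omega[t]$, hence over
$\Omega'$. Thus $Q_\Sigma$ vanishes on a subspace of dimension at least
\begin{equation}
\label{simple}
[\Omega':\Omega]\geq(\dim\Sigma)/\delta .
\end{equation}

Now consider $T$. Let $T_0$ be maximal among the submodules on which $B$
vanishes, and put $T_1=T_0^\perp/T_0$. Then
\[
\ell\leq2\dim T_0+\dim T_1 .
\]
By maximality, $\Sigma\cap\Sigma^\perp=0$ for every submodule
$\Sigma\subset T_1$. So $T_1$ is an orthogonal sum of simple modules, and on
each of them $f$ is zero or invertible. As a subquotient of $T$, the
$\Omega[t]$-module $T_1$ is generated by $\delta$ elements. The summands
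killed by $f$ therefore have total dimension at most $\delta\deg f$.

Applying \eqref{simple} to the other summands, we see that $Q_{T_1}$ vanishes
on a subspace of dimension at least $(\dim T_1)/\delta-\deg f$. The form $Q_T$
vanishes on the preimage of this subspace in $(T_0^\perp)^v$. The dimension of
the preimage is at least
\[
v\dim T_0+(\dim T_1)/\delta-\deg f\geq\ell/(2\delta)-\deg f.\qedhere
\]
\end{proof}

\section{Isotropy theorem}
\label{final}

\begin{prop}
\label{23}
Let $F$ be a finite extension of $k(t)$. If $h$ is isotropic over a finite odd
degree extension of $F$, then there are a finite odd degree extension $k'/k$
and a non-zero $x\in V\otimes_kk'$ with $h(x,x)=0$.
\end{prop}

\begin{proof}
We keep the notation of Sections \ref{lagr} and \ref{torsion}. We take $c$
large enough to have also
\[
s_{ij}U+s_{ij}^*U\subset t^cU\quad\text{for all }i,j.
\]
Fix an integer
\begin{equation}
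\label{d}
d>2\big(v\delta(c+C+1)+C'\big).
\end{equation}
In particular, $d>C$. The $k$-space $M=(\Delta\cap t^{d-c-1}U)^v\subset V$ has
dimension $v\delta(d-c)$. The map $q(x)=h(x,x)$ is a quadratic map from $M$ to
a finite-dimensional $k$-space $S$ of symmetric elements of $D$.

Let $k_1$ and $\varphi$ be as in Lemma \ref{CL}, and let $\Omega$ be a
$2$-special closure of $k_1$. By that lemma and Springer's theorem, it
suffices to show that $\varphi\circ q$ is isotropic over $\Omega$.

We extend the constants from $k$ to $k_1$, keeping the notation $D$, $\Delta$,
$O_\infty$, $U$, $M$, $S$. As $k_1/k$ is purely transcendental, $D$ is still a
division algebra. The numbers $\delta$, $c$, $C$ do not change, and
Proposition \ref{proportion} applies to $\Omega$ with the original $C'$.

Let $\res\colon k_1(t)\to k_1$ be the coefficient of $t^{-1}$ in the expansion
at infinity. It vanishes on $k_1[t]$ and on $t^{-2}O_\infty$. The
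$k_1$-bilinear pairing $\res\tr(ab)$ on $D$ has zero kernel, so it represents
every linear form on the finite-dimensional subspace $S$. By \eqref{symm},
there is a symmetric $g\in D$ such that
\[
\varphi(q(x))=\res\tr\big(s(x,x)g\big)\quad\text{for }x\in M.
\]
Take $g'$, $I$, $J$ as in Proposition \ref{pade}. The dimensions
$\ell=\dim_{k_1}\Delta/I$ and $\ell'=\dim_{k_1}t^dU/J$ satisfy
\begin{equation}
\label{lengths}
\ell+\ell'\leq\delta(d+C).
\end{equation}
We write $\varphi\circ q=q'+q''$, where
\[
q'(x)=\res\tr\big(s(x,x)g'\big),\qquad
q''(x)=\res\tr\big(s(x,x)(g-g')\big).
\]

We first treat $q'$. The form $B(a,b)=\res\tr(a^*bg')$ on $\Delta$ is
symmetric and balanced. The left ideal $I$ lies in its radical, because
$\tr(a^*bg')\in k_1[t]$ for $b\in I$. So $B$ is a form on the cyclic module
$T=\Delta/I$, and $q'$ is the pull-back of $Q_T$ under $M\to T^v$. By
Proposition \ref{proportion}, the form $q'$ vanishes on a subspace of
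$M_\Omega$ of codimension at most
\begin{equation}
\label{codim1}
\Big(v-\frac1{2\delta}\Big)\ell+C'.
\end{equation}

To treat $q''$, consider the $O_\infty$-lattices
\[
\Lambda=(t^{d-c-1}U)^v\supset\Lambda_0=(t^{-c-1}J)^v .
\]
We have $M\subset\Lambda$ and $\dim\Lambda/\Lambda_0=v\ell'$. Put
$\gamma=g-g'$ and
\[
\beta(x,y)=\tr\big(s(x,y)\gamma\big)
=\sum_{i,j}\tr\big(y_j\gamma\,(s_{ij}^*x_i)^*\big)
=\sum_{i,j}\tr\big(x_i\gamma\,(s_{ij}y_j)^*\big).
\]
Since $J\gamma\subset t^{-d}U^\vee$, these formulas show that
$\beta(\Lambda,\Lambda_0)$ and $\beta(\Lambda_0,\Lambda)$ are contained in
$t^{-c-2}O_\infty\subset t^{-2}O_\infty$.

Choose a basis $z_1,\dots,z_{v\delta}$ of $\Lambda$ and integers $n_i\geq0$
such that the vectors $t^{-n_i}z_i$ form a basis of $\Lambda_0$. Then
$\sum n_i=v\ell'$ and
\[
\beta(z_i,z_j)\in t^{\min(n_i,n_j)-2}O_\infty .
\]
Hence $\res\circ\beta$ vanishes on the lattice spanned by the vectors
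$t^{-\lceil n_i/2\rceil}z_i$. Intersecting this lattice with $M$, we see that
$q''$ vanishes on a subspace of codimension at most
\begin{equation}
\label{codim2}
\frac v2\,(\ell'+\delta)\leq\Big(v-\frac1{2\delta}\Big)\ell'+v\delta .
\end{equation}

By \eqref{lengths}, \eqref{codim1} and \eqref{codim2}, the form
$\varphi\circ q$ vanishes on a subspace of $M_\Omega$ of dimension at least
\[
v\delta(d-c)-\Big(v\delta-\frac12\Big)(d+C)-v\delta-C'
\ \geq\ \frac d2-v\delta(c+C+1)-C'.
\]
This number is positive by \eqref{d}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The implication (1)$\Rightarrow$(2) is Proposition \ref{12}, and
(3)$\Rightarrow$(2) is trivial.

Assume (2), with an odd degree extension $L/F$, and let $F'$ be a splitting
field. Unless $\tau_{F'}$ is symplectic and $A_{F'}$ is split, in which case
there is nothing to prove, $\tau_{F'}$ is adjoint to a hermitian form whose
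values on the diagonal lie in $F'$. These values define a quadratic form over
$F'$. The algebra $L\otimes_FF'$ has a residue field of odd degree over $F'$,
and the quadratic form is isotropic over it. Springer's theorem gives (1).

It remains to deduce (3) from (2). If $F/k$ is algebraic, then $F=k$ by
regularity. Otherwise, choose $t\in F$ transcendental over $k$. The objects
$K$, $(D,*)$, $h$, $L$ and an isotropic vector over $L$ are all defined over
a subfield $F_0\subset F$ which is finite over $k(t)$. Proposition \ref{23}
gives an isotropic vector over $F_0\otimes_kk'$, hence over the field
$F\otimes_kk'$.
\end{proof}

Let $X$ be the Weil transfer from $K$ to $F$ of the Severi--Brauer variety of
$A$. For symplectic $\tau$, let $X$ be instead the variety of right ideals of
reduced dimension $2$. The {\em generic splitting field} is $F(X)$. For any
splitting field $F'$, the extension $F'(X)/F'$ is purely transcendental. So
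condition (1) is equivalent to the isotropy of $\tau$ over $F(X)$, and
Corollary \ref{exact} follows.

\begin{rem}
By \cite{No26}, anisotropy is preserved by Galois extensions whose degree is
odd and prime to the index. So when $\ind A$ is a power of $2$, the conclusion
of Corollary \ref{exact} holds under a weaker assumption on $k$: every odd
degree extension of $k$ is contained in a Galois extension of odd degree.
\end{rem}

We write $i(\tau)$ for the largest reduced dimension of a right ideal $I$ with
$\tau(I)I=0$.

\begin{cor}
\label{index}
For $F/k$ as in Theorem \ref{main} and any $\tau$, there is a finite odd
degree extension $k'/k$ with $i(\tau_{F\otimes_kk'})=i(\tau_{F(X)})$.
\end{cor}

\begin{proof}
Choose $k'/k$ of odd degree so that $i(\tau_L)$ is maximal, where
$L=F\otimes_kk'$. By Theorem \ref{main} for $L/k'$, the anisotropic part of
$h_L$ stays anisotropic over $L(X)$. So $i(\tau_L)=i(\tau_{L(X)})$. The latter
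number equals $i(\tau_{F(X)})$ by Springer's theorem.
\end{proof}

The next statement extends the Unitary Hyperbolicity Theorem of \cite{Ka2} to
characteristic $2$.

\begin{cor}
If $\tau$ is hyperbolic over $F(X)$, then it is hyperbolic over $F$.
\end{cor}

\begin{proof}
By Corollary \ref{index} with $k=F$, the form $h$ is hyperbolic over an odd
degree extension $L$. Hyperbolicity descends along such extensions, as was
shown by Bayer-Fluckiger and Lenstra \cite{BL}. Here is an argument valid in
any characteristic.

We may assume that $L=F[u]/(p)$, with $m=\deg p$ odd. If $h$ is not
hyperbolic, we replace it by its anisotropic part. The polynomials $x\in V[u]$
of degree at most $(m-1)/2$ form an $F$-subspace of $V_L$ of more than half
the dimension. So some non-zero such $x$ lies in a maximal totally isotropic
submodule. Then $p$ divides $h(x,x)$, which has degree less than $m$. Hence
$h(x,x)=0$, and the leading coefficient of $x$ is isotropic. This is a
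contradiction.
\end{proof}

Finally, we show that Theorem \ref{main} fails in transcendence degree $2$.

\begin{example}
\label{sharp}
Let $K=\C(x,y)$ and $F=\C(x,y+y^{-1})$. Let $A$ be the symbol division
$K$-algebra with generators $a,b$ and relations
\[
a^3=x,\qquad b^3=y,\qquad ab=\xi\,ba,
\]
where $\xi$ is a primitive cube root of unity. The formulas $\tau(a)=a$ and
$\tau(b)=b^{-1}$ define a $\C$-linear involution. It is unitary with fixed
field $F$, and it is anisotropic since $A$ is a division algebra.

The cubic extension $L=F(x^{1/3})$ is a splitting field. Over $L$, the
isotropy of $\tau$ is that of a quadratic form of dimension $6$. As $L$ is a
$C_2$-field, $\tau_L$ is isotropic. So conditions (1) and (2) hold, while (3)
fails for $k=\C$. Taking $k=\C(x)$, one also sees that the extension $k'/k$
cannot be dropped from Theorem \ref{main}.
\end{example}

The index in this example is $3$. We do not know whether Theorem \ref{main}
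extends to higher transcendence degree when the index is a power of $2$. Such
an extension to all transcendence degrees would answer the question of the
introduction for every field containing an algebraically closed subfield.

\end{document}
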